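\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Vorticity coherence and hypodissipation]
{Coherence of the vorticity direction and regularity of 3D
hypodissipative flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherence of the direction of intense vorticity is known to prevent
blow-up in the 3D Navier-Stokes equations. For the weaker dissipation
$(-\triangle)^s$, $s<1$, the known geometric criteria also require a
bound on the size of the solution that the energy does not supply. We
show that for every $\frac12<s<1$ coherence \emph{alone} is enough. The
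Constantin-Fefferman condition with H\"older exponent $\alpha$ prevents
blow-up if $(1-\alpha)^2+\frac25(1-\alpha)<2s-1$; in particular, the
original Lipschitz condition does so for all these $s$. For oriented
directions it suffices that $(1-\alpha)^2<2s-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<1$ and $\Lambda=(-\triangle)^{1/2}$. In the hypodissipative
Navier-Stokes equations on $\mathbb{R}^3$,
\begin{equation}\label{nse}
\partial_t u+(u\cdot\nabla)u+\Lambda^{2s}u+\nabla p=0,\qquad \dv u=0,
\end{equation}
the vorticity $\omega=\operatorname{curl}u$ evolves by
\begin{equation}\label{vort}
\partial_t\omega+(u\cdot\nabla)\omega+\Lambda^{2s}\omega
=(\omega\cdot\nabla)u .
\end{equation}
The family connects the Euler equations with the classical
Navier-Stokes equations ($s=1$); see \cite{MB02} for both.

\medskip

The right-hand side of \eqref{vort} amplifies $|\omega|$ at the rate
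$S=((\xi\cdot\nabla)u)\cdot\xi$, where $\xi=\omega/|\omega|$ is the
vorticity direction. Constantin \cite{Co94} wrote $S$ as a singular
integral whose kernel vanishes when the directions at the two points
are parallel or antiparallel. This is the basis of the theory of
\emph{geometric depletion}.

\medskip

For $s=1$, Constantin and Fefferman \cite{CF93} proved that no
singularity forms if
\begin{equation}\label{cf}
|\xi(x,t)\times\xi(y,t)|\le K|x-y|^\alpha
\end{equation}
holds with $\alpha=1$ in the region of intense vorticity. Beir\~ao da
Veiga and Berselli \cite{BB02} lowered the exponent to $\frac12$, and
Gruji\'c \cite{Gr09} localized their result. Giga and Miura
\cite{GM11} showed that uniform continuity of $\xi$ excludes Type I
blow-up. More recently, Lei, Ren and Tian \cite{LRT25} proved
regularity when the intense vorticity stays in a fixed double cone.

\medskip

The criteria of \cite{CF93, BB02, Gr09, LRT25} need no assumption on
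the size of the solution because, for $s=1$, the energy places $\omega$
in $L^2_{t,x}$. This also gives Constantin's bound on $\omega$ in
$L^\infty_tL^1_x$ \cite{Co90}. For $s<1$, the energy controls $\omega$
only in $L^\infty_tH^{-1}\cap L^2_tH^{s-1}$. Both spaces have negative
order and give no bound on $|\omega|$, which is the quantity that
appears once the depleted kernel has been estimated.

\medskip

Accordingly, the existing geometric criteria for \eqref{nse} are of
mixed type. Chae \cite{Ch07} and Nakai \cite{Na19} pair the regularity
of $\xi$ with a separate space-time integrability assumption on
$|\omega|$. Wang \cite{Wa20} assumes the integrability of a product of
a coherence measure and a power of $|\omega|$. The criterion of
Constantin, Fefferman and Majda for the Euler equations \cite{CFM96}
assumes a bounded velocity. These results leave open whether a
condition on the direction alone prevents blow-up for any $s<1$.

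\medskip

We answer this question affirmatively for all $\frac12<s<1$.
Theorem \ref{main} shows that \eqref{cf}, imposed only where the
vorticity is intense, prevents blow-up when
\[
(1-\alpha)^2+\tfrac25(1-\alpha)<2s-1 .
\]
Theorem \ref{oriented} extends the range to $\alpha>1-\sqrt{2s-1}$ when
$\xi$ itself, and not just the line it spans, is H\"older continuous
there.

\medskip

The proof has three ingredients. The first is a \emph{second-order
depletion}. At distance $r$ from a filament of unit circulation, the
strain has size $r^{-2}$ and the dissipation rate is $r^{-2s}$. The
classical estimate gains a factor $r^\alpha$, which would suggest the
threshold $\alpha=2-2s$. We gain $r^{\alpha(2-\alpha)}$ by averaging
the direction at the longer scale $r^{1-\alpha}$ and integrating by
parts along the vortex lines. The underlying identities, among them
$\xi\cdot\nabla|\omega|=-|\omega|\dv\xi$, are classical and were used
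for the Euler equations by Deng, Hou and Yu \cite{DHY05}.

\medskip

The second ingredient is a bound on the \emph{vorticity flux}. The idea
that a cone condition bounds the flux, and hence a Morrey norm of
$\omega$, is due to Lei, Ren and Tian \cite{LRT25}. Their argument uses
the Laplacian and partial regularity theory. Ours works at a fixed
time, and bounds the flux lost to the region of weak vorticity by a
small power of a dissipation rate.

\medskip

The third is a substitute for the $L^1$ bound of \cite{Co90}. A local
average of $|\omega|$ exceeds the modulus of the average of $\omega$
only where the vorticity cancels, and cancellation is penalized by the
dissipation. This is how the negative-order norms in the energy come to
control $|\omega|$.

\medskip

Section 2 contains the estimates on local averages, which do not use
coherence. Section 3 treats the vortex-stretching term and the flux.
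The regularity theorems are stated and proved in Section 4.

\section{Local averages of the vorticity}

From now on $\frac12<s<1$. A \emph{smooth solution} on $[0,T)$ is a
solution of \eqref{nse} that belongs to $C([0,T);H^k)$ for every $k$.
The standard energy method (\cite[Chapter 3]{MB02}, which applies
unchanged with $\Lambda^{2s}$) gives a unique smooth solution for every
divergence-free $u_0\in\bigcap_kH^k$. It extends past a finite time $T$
if its $H^3$ norm is bounded on $[0,T)$. Moreover,
\begin{equation}\label{energy}
\|u(t)\|_2^2+2\int_0^tD\,dt'=\|u_0\|_2^2,\qquad D=\|\Lambda^su\|_2^2 .
\end{equation}

\medskip

In Sections 2 and 3 the time is fixed. Constants implied by $\lesssim$
depend only on $s$, on the exponents $\alpha,\sigma$ below, and on
$\|u_0\|_2$. We write $\delta_za(x)=a(x+z)-a(x)$ and recall that
\begin{equation}\label{frac}
\int a\cdot\Lambda^{2\sigma}b\,dx
=c_\sigma\iint\frac{\delta_za\cdot\delta_zb}{|z|^{3+2\sigma}}\,dx\,dz,
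\qquad
\|\delta_za\|_2\lesssim|z|^\sigma\|\Lambda^\sigma a\|_2
\end{equation}
for $0<\sigma<1$. We fix a smooth, even, non-negative $\zeta$ of unit
integral supported in $B(0,1)$, and set
$\zeta_r=r^{-3}\zeta(\cdot/r)$.

\medskip

The magnitude of the vorticity, the region of intense vorticity, and
the intense part of the magnitude are denoted by
\[
\rho=|\omega|,\qquad \Omega=\{\rho>1\},\qquad m=\rho\,\one_\Omega .
\]
The set $\Omega$ is open and bounded. On $\mathbb{R}^3$, consider the
convex $C^1$ function
\[
f(a)=\tfrac12|a|^2\quad\text{for }|a|\le2,\qquad
f(a)=2|a|-2\quad\text{for }|a|\ge2,
\]
and put
\[
v=(\nabla f)(\omega),\qquad E=1+\int f(\omega)\,dx,\qquad
J=\int v\cdot\Lambda^{2s}\omega\,dx .
\]
Here $v$ is the projection of $\omega$ onto the closed ball of radius
$2$. Therefore $|\delta_zv|^2\le\delta_zv\cdot\delta_z\omega$. Since
also $m\le2f(\omega)$ and $|v|^2\le2f(\omega)$, we have
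\begin{equation}\label{basic}
|\Omega|+\|m\|_1+\|v\|_2^2\lesssim E,\qquad \|\Lambda^sv\|_2^2\le J .
\end{equation}

\medskip

For $\lambda\ge1$, the average of $m$ at the scale $1/\lambda$ is
\[
m_\lambda=\Theta_\lambda*m,\qquad
\Theta_\lambda(x)=\lambda^3(1+\lambda|x|)^{-6}.
\]
The values of $\Theta_\lambda$, and hence those of $m_\lambda$, are
comparable at any two points within distance $2/\lambda$. In
particular, $\Theta_\lambda\lesssim\Theta_\lambda*\Theta_\lambda$, and
$\Theta_\lambda\lesssim\Theta_\lambda*\zeta_r$ for $r\le1/\lambda$.
Concentration of $m$ is measured by
\[
\Gamma=1+\sup_{x,\ r>0}\ \frac1r\int_{B(x,r)}m\,dy,
\]
which has the dimension of a circulation. A sum over dyadic shells, and
the inequality $\Theta_\lambda\lesssim\Theta_\lambda*\Theta_\lambda$,
give respectively
\begin{equation}\label{avg}
\|m_\lambda\|_\infty\lesssim\Gamma\lambda^2,\qquad
\int m\,m_\lambda\,dx\lesssim\|m_\lambda\|_2^2 .
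\end{equation}

\medskip

The first lemma is an elementary trace inequality of the type
introduced by Adams \cite{Ad73}.

\begin{lem}\label{trace}
For $0<\sigma<1$, $\lambda\ge1$ and $g\in H^\sigma$,
\[
\int m_\lambda g^2\,dx\lesssim\Gamma\lambda^{2-2\sigma}
\|g\|_{H^\sigma}^2,\qquad
\|m_\lambda g\|_2\lesssim\Gamma\lambda^{2-\sigma}\|g\|_{H^\sigma}.
\]
\end{lem}

\begin{proof}
Let $g=\sum_\kappa g_\kappa$, $\kappa=1,2,4,\dots$, be an inhomogeneous
Littlewood-Paley decomposition. Each $g_\kappa$ is reproduced by a
convolution kernel bounded by $C\Theta_\kappa$, so
$|g_\kappa|^2\lesssim\Theta_\kappa*|g_\kappa|^2$. By \eqref{avg},
$\|\Theta_\kappa*\Theta_\lambda*m\|_\infty\lesssim
\Gamma\min(\kappa,\lambda)^2$. Hence
\[
\|g\|_{L^2(m_\lambda dx)}\lesssim\Gamma^{1/2}\sum_\kappa
\min(\kappa,\lambda)\,\kappa^{-\sigma}\|g\|_{H^\sigma}
\lesssim\Gamma^{1/2}\lambda^{1-\sigma}\|g\|_{H^\sigma}.
\]
This is the first bound. The second follows from it and \eqref{avg}.
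\end{proof}

The second lemma bounds the unsigned averages $m_\lambda$ in terms of
the two dissipation rates $D$ and $J$.

\begin{lem}\label{jensen}
For all real $\kappa\ge\lambda\ge1$ and $0\le a\le s$,
\[
\|m_\lambda\|_2^2\lesssim\kappa^{2-2a}D^{a/s}
+\Gamma\lambda^2\kappa^{-2s}J .
\]
\end{lem}

\begin{proof}
Let $r=1/\kappa$ and $\bar\omega=\zeta_r*\omega$. By convexity,
$f(\omega(y))-f(\bar\omega(x))\le v(y)\cdot(\omega(y)-\bar\omega(x))$.
Averaging in $y$ against $\zeta_r(x-y)$, we obtain
$\zeta_r*f(\omega)\le f(\bar\omega)+c$, where
\[
c(x)=\frac12\iint\zeta_r(x-y)\zeta_r(x-y')
\bigl(v(y)-v(y')\bigr)\cdot\bigl(\omega(y)-\omega(y')\bigr)\,dy\,dy' .
\]
The integrand is non-negative, and
$(\zeta_r*\zeta_r)(z)\lesssim r^{2s}|z|^{-3-2s}$. So \eqref{frac} gives
$\|c\|_1\lesssim\kappa^{-2s}J$. Since $m\le2f(\omega)$ and
$f(\bar\omega)\le2|\bar\omega|$,
\[
m_\lambda\lesssim\Theta_\lambda*\zeta_r*m
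\lesssim\Theta_\lambda*|\bar\omega|+\Theta_\lambda*c .
\]
Multiplying by $m_\lambda$ and integrating, we find
\[
\|m_\lambda\|_2^2\lesssim\|\bar\omega\|_2^2
+\|m_\lambda\|_\infty\|c\|_1 .
\]
By Plancherel's theorem, interpolation and \eqref{energy},
$\|\bar\omega\|_2^2\lesssim\kappa^{2-2a}\|\Lambda^au\|_2^2
\lesssim\kappa^{2-2a}D^{a/s}$. The last term is handled by \eqref{avg}.
\end{proof}

\section{Localization and depletion of the vortex-stretching term}

Throughout this section we assume the normalized coherence condition
\begin{equation}\label{coh}
|\xi(x)\times\xi(y)|\le\tfrac1{100}|x-y|^\alpha\qquad(x,y\in\Omega),
\end{equation}
with $0<\alpha<1$. We set
\[
\beta=1-\alpha,\qquad \gamma=\alpha(2-\alpha)=\alpha+\alpha\beta
=1-\beta^2,
\]
and suppose that $\sigma$ satisfies $\frac12(1+\beta^2)<\sigma<s$. In
particular, $\beta<\sigma<s$.

\medskip

We first orient the direction locally. Suppose that
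$U=\Omega\cap B(x_0,10)$ is not empty, and let $e$ be the value of
$\xi$ at one of its points. Then $|\xi\times e|\le\frac15$ on $U$, so
the sign of $\xi\cdot e$ is locally constant and
\[
\eta=\sgn(\xi\cdot e)\,\xi
\]
is smooth on $U$. For $x,y\in U$ we have $\eta(x)\cdot\eta(y)>0$, and
therefore $|\eta(x)-\eta(y)|\le\sqrt2\,|\eta(x)\times\eta(y)|$. Extend
each component to $\mathbb{R}^3$ with the same H\"older constant, and
project the resulting field onto the closed unit ball. The extension,
still called $\eta$, satisfies $|\eta|\le1$ and
$|\eta(x)-\eta(y)|\le|x-y|^\alpha$ everywhere. Consequently,
\begin{equation}\label{moll}
\|\zeta_r*\eta-\eta\|_\infty\le r^\alpha,\qquad
\|\nabla(\zeta_r*\eta)\|_\infty\lesssim r^{-\beta}.
\end{equation}

\medskip

To a function $h\in C^2([0,\infty))$ with support in $(1,\infty)$ we
associate
\begin{equation}\label{wG}
w=\rho\,h(\rho),\qquad G=\rho^2h'(\rho).
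\end{equation}
These are $C^1$ functions with compact support in $\Omega$. On $U$ we
have $\dv(\rho\eta)=0$, that is,
$\eta\cdot\nabla\rho=-\rho\dv\eta$. It follows that
\begin{equation}\label{divw}
\dv(w\eta)=-G\dv\eta\qquad\text{on }U .
\end{equation}
There is no pointwise bound on $\dv\eta$. We use instead the following
form of the duality between H\"older and Besov spaces.

\begin{lem}\label{dual}
If $a$ is Lipschitz with compact support in $U$, and $0<R\le1$, then
\[
\Bigl|\int a\dv\eta\,dx\Bigr|\lesssim R^{-\beta}\|a\|_1
+\int_{|z|\le R}\frac{\|\delta_za\|_1}{|z|^{3+\beta}}\,dz .
\]
\end{lem}

\begin{proof}
Let $I(r)=\int(\zeta_r*a)\dv(\zeta_r*\eta)\,dx$. This tends to
$\int a\dv\eta\,dx$ as $r\to0$, and $|I(R)|\lesssim R^{-\beta}\|a\|_1$
by \eqref{moll}. Since the kernels are even,
\[
I(r/2)-I(r)=\int\bigl((\zeta_{r/2}-\zeta_r)*a\bigr)
\dv\bigl((\zeta_{r/2}+\zeta_r)*\eta\bigr)\,dx .
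\]
The kernel $\zeta_{r/2}-\zeta_r$ has mean zero, so this is bounded by
$Cr^{-3-\beta}\int_{|z|\le r}\|\delta_za\|_1\,dz$. Now sum over
$r=2^{-k}R$, $k\ge0$.
\end{proof}

In what follows, all sums in $\lambda$ run over $\lambda=2,4,8,\dots$,
and
\[
V_\lambda=\lambda^{-\alpha\beta}+\lambda^{-\gamma}m_\lambda .
\]
The next proposition is the second-order depletion estimate. Its point
is that the exponent $\gamma$ appears in place of $\alpha$.

\begin{prop}\label{depl}
Let $w,G$ be as in \eqref{wG}. Suppose that a function $g_1\ge0$ and a
scalar or vector function $g_2\in H^\sigma$ satisfy
\begin{equation}\label{g12}
|G(x)-G(y)|\lesssim\bigl(g_1(x)+g_1(y)\bigr)\,|g_2(x)-g_2(y)|
\end{equation}
for all $x,y$. Then
\[
\Bigl|\int wS\,dx\Bigr|\lesssim\sum_\lambda\int V_\lambda(|w|+|G|)\,dx
+\|g_2\|_{H^\sigma}\sum_\lambda\lambda^{-\sigma}\|V_\lambda g_1\|_2 .
\]
\end{prop}

\begin{proof}
Let $u=u_1+\sum_\lambda u_\lambda$ be an inhomogeneous
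Littlewood-Paley decomposition; it converges in $C^1$. Since
$\|\nabla u_1\|_\infty\lesssim\|u_0\|_2$, the contribution of $u_1$ is
at most $C\|w\|_1\lesssim\int V_2|w|\,dx$. It remains to estimate
$\int wS_\lambda\,dx$, where
$S_\lambda=((\xi\cdot\nabla)u_\lambda)\cdot\xi$ and $\lambda\ge2$.

\medskip

Take a smooth partition of unity $\{\chi_j\}$, with
$0\le\chi_j\le1$, $|\nabla\chi_j|\lesssim1$ and $\chi_j$ supported in
$B(x_j,1)$, such that the balls $B(x_j,2)$ have bounded multiplicity.
Fix $j$ such that $B(x_j,1)$ meets $\Omega$, and let $\eta$ be the
field constructed above with $x_0=x_j$.

\medskip

By the Biot-Savart law,
\[
u_\lambda(x)=\lambda^2\int k\bigl(\lambda(x-y)\bigr)\times\omega(y)\,dy
\]
for a fixed Schwartz vector field $k$. Let
$x\in\Omega\cap B(x_j,1)$, and regard $n=\eta(x)$ as a constant vector.
The scalar $n\cdot u_\lambda$ depends on $\omega$ only through
$n\times\omega$. The same is true of $n\times\omega_\lambda$, where
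$\omega_\lambda=\operatorname{curl}u_\lambda$. By \eqref{coh},
\[
|n\times\omega(y)|\le1+|x-y|^\alpha m(y),\qquad
|\omega(y)|\le1+m(y)
\]
for all $y\in\mathbb{R}^3$. Hence, on the closed ball of radius
$1/\lambda$ about $x$,
\begin{equation}\label{first}
\begin{aligned}
\lambda|n\cdot u_\lambda|+|\nabla(n\cdot u_\lambda)|
+|(n\cdot\nabla)u_\lambda|
&\lesssim1+\lambda^{-\alpha}m_\lambda(x),\\
\lambda|u_\lambda|+|\nabla u_\lambda|&\lesssim1+m_\lambda(x).
\end{aligned}
\end{equation}
For the third term we used
$(n\cdot\nabla)u_\lambda=\nabla(n\cdot u_\lambda)-n\times\omega_\lambda$.

\medskip

Now average the direction at the scale $L=\lambda^{-\beta}\ge1/\lambda$,
and set
\[
\tilde\eta=\zeta_L*\eta,\qquad \psi=u_\lambda\cdot\tilde\eta .
\]
On the same ball, \eqref{moll} gives
$|\tilde\eta-n|\lesssim\lambda^{-\alpha\beta}$ and
$|\nabla\tilde\eta|\lesssim\lambda^{1-\gamma}$. Writing
$\psi=n\cdot u_\lambda+(\tilde\eta-n)\cdot u_\lambda$ and using
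\eqref{first}, we obtain
\[
\lambda|\psi|+|\nabla\psi|\lesssim1+\lambda^{-\alpha\beta}m_\lambda(x)
\le\lambda^\alpha V_\lambda(x).
\]
Therefore, on that ball,
\begin{equation}\label{psi}
|\psi|\lesssim\lambda^{-\beta}V_\lambda(x),\qquad
|\nabla(\chi_j\psi)|\lesssim\lambda^{\alpha}V_\lambda(x).
\end{equation}
At the point $x$ itself, $\eta=\pm\xi$, and so
\[
S_\lambda=\eta\cdot\nabla\psi
+\bigl((\eta\cdot\nabla)u_\lambda\bigr)\cdot(\eta-\tilde\eta)
-u_\lambda\cdot(\eta\cdot\nabla)\tilde\eta .
\]
By \eqref{first}, the last two terms are bounded by a constant times
\[
\lambda^{-\alpha\beta}(1+\lambda^{-\alpha}m_\lambda)
+\lambda^{-\gamma}(1+m_\lambda)\le2V_\lambda .
\]
The scale $L$ was chosen to balance these two terms.

\medskip

The remaining term is integrated by parts. With $a=\chi_j\psi G$,
identity \eqref{divw} gives
\[
\int\chi_jw\,\eta\cdot\nabla\psi\,dx
=-\int\psi w\,\eta\cdot\nabla\chi_j\,dx+\int a\dv\eta\,dx .
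\]
The first integral on the right is at most
$C\int_{B(x_j,1)}V_\lambda|w|\,dx$. To the second we apply Lemma
\ref{dual} with $R=1/\lambda$. By \eqref{psi},
\[
\lambda^\beta\|a\|_1\lesssim\int_{B(x_j,1)}V_\lambda|G|\,dx .
\]
If $|z|\le1/\lambda$ and $\delta_za(x)\ne0$, then one of the points
$x$, $x+z$ lies in $\Omega\cap B(x_j,1)$. Thus $x\in B(x_j,2)$, and
\eqref{psi} applies on the segment joining the two points. Since the
values of $V_\lambda$ at these points are comparable,
\[
|\delta_za(x)|\lesssim\lambda^{-\beta}V_\lambda(x)|\delta_zG(x)|
+|z|\lambda^\alpha V_\lambda(x+z)|G(x+z)| .
\]
Note that
$\lambda^\alpha\int_{|z|\le1/\lambda}|z|^{-2-\beta}\,dz\lesssim1$.
Summing over $j$, we arrive at
\[
\Bigl|\int wS_\lambda\,dx\Bigr|\lesssim\int V_\lambda(|w|+|G|)\,dx
+\lambda^{-\beta}\int_{|z|\le1/\lambda}
\frac{\|V_\lambda\,\delta_zG\|_1}{|z|^{3+\beta}}\,dz .
\]
By \eqref{g12} and \eqref{frac},
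$\|V_\lambda\,\delta_zG\|_1\lesssim
|z|^\sigma\|V_\lambda g_1\|_2\|g_2\|_{H^\sigma}$ for
$|z|\le1/\lambda$. As $\sigma>\beta$, the last term is at most
$C\lambda^{-\sigma}\|V_\lambda g_1\|_2\|g_2\|_{H^\sigma}$. Summation
over $\lambda$ completes the proof.
\end{proof}

We turn to the flux. Fix a smooth non-decreasing function $h_0$, equal
to $0$ on $[0,\frac32]$ and to $2$ on $[2,\infty)$, and let $w_0,G_0$
be the corresponding functions \eqref{wG}. Since $|v|=\min(\rho,2)$, we
have $G_0=|v|^2h_0'(|v|)$. Thus
\begin{equation}\label{w0}
0\le w_0\le2m,\qquad m\le w_0+2,\qquad 0\le G_0\lesssim\one_\Omega,
\qquad|\delta_zG_0|\lesssim|\delta_zv| .
\end{equation}

\begin{prop}\label{flux}
We have
\[
\Gamma\lesssim E\,(1+J/E)^{\beta/(5s)} .
\]
If moreover $|\xi(x)-\xi(y)|\le\frac1{100}|x-y|^\alpha$ for all
$x,y\in\Omega$, then $\Gamma\lesssim E$.
\end{prop}

\begin{proof}
Let $0<R\le1$. Balls of radius $r\ge R$ contribute at most $CE/R$ to
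$\Gamma$. So consider $B(x_0,r)$ with $r<R$. We may assume that it
meets $\Omega$; let $U,e,\eta$ be as above. Write
\[
x-x_0=y+\tau e,\quad y\perp e,\qquad d=\frac{|y|}{r+|\tau|}.
\]
Let $A(t)=\max(-1,\min(t,1))$ and $b(t)=\max(0,\min(2-t,1))$, and
define
\[
\varphi(x)=b(|\tau|/R)\,A(\tau/r)\,b(d).
\]
This Lipschitz function is supported in $B(x_0,7R)$. It satisfies
$|\varphi|\le1$ and $|\nabla\varphi|\lesssim|x-x_0|^{-1}$, whence
$\|\nabla\varphi\|_1\lesssim R^2$.

\medskip

On $U$ we have $\eta\cdot e\ge\frac12$ and
$|\eta\times e|\le\frac15$. From
\[
(r+|\tau|)\,\eta\cdot\nabla d
=\eta\cdot\frac{y}{|y|}-d\,\sgn(\tau)\,\eta\cdot e
\]
we see that $\sgn(\tau)\,\eta\cdot\nabla d\le0$ wherever $d\ge1$.
Hence differentiating the third factor of $\varphi$ along $\eta$
produces a non-negative term. The second factor produces a non-negative
term that is at least $1/(2r)$ on $B(x_0,r)$. The first produces a term
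of modulus at most $1/R$. Altogether,
\[
\eta\cdot\nabla\varphi\ge\frac1{2r}\one_{B(x_0,r)}-\frac1R
\qquad\text{a.e. on }U .
\]
Multiplying by $w_0$ and using \eqref{w0} and \eqref{basic}, we obtain
\begin{equation}\label{leak}
\frac1r\int_{B(x_0,r)}m\,dx\lesssim\frac ER+|\mathcal L|,\qquad
\mathcal L=\int w_0\,\eta\cdot\nabla\varphi\,dx .
\end{equation}

\medskip

By \eqref{divw}, $\mathcal L=\int\varphi G_0\dv\eta\,dx$. We have
$\|\varphi G_0\|_1\lesssim R^3$. By \eqref{w0}, \eqref{frac} and
\eqref{basic},
\begin{align*}
\|\delta_z(\varphi G_0)\|_1
&\lesssim|z|\,\|\nabla\varphi\|_1
+\|\delta_zG_0\|_{L^1(B(x_0,7R))}\\
&\lesssim|z|R^2+\min\bigl(R^3,\ R^{3/2}|z|^sJ^{1/2}\bigr).
\end{align*}
Since $0<\beta<s$, Lemma \ref{dual} yields
\[
|\mathcal L|\lesssim R^{3-\beta}+R^3\,(J/R^3)^{\beta/(2s)}
\le1+R^{3/2}J^{\beta/(2s)} .
\]
Recalling that $E\ge1$, we conclude that
\[
\Gamma\lesssim E\bigl(R^{-1}+R^{3/2}(J/E)^{\beta/(2s)}\bigr).
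\]
The choice $R=(1+J/E)^{-\beta/(5s)}$ gives the first assertion.

\medskip

Under the additional hypothesis, $\eta=\xi$ on $U$. Since
$\dv\omega=0$,
\[
\mathcal L=\int h_0(\rho)\,\omega\cdot\nabla\varphi\,dx
=\int\bigl(h_0(\rho)-2\bigr)\,\omega\cdot\nabla\varphi\,dx .
\]
The field $(h_0(\rho)-2)\,\omega$ is bounded by $4$, so
$|\mathcal L|\lesssim R^2$. The second assertion follows from
\eqref{leak} with $R=1$.
\end{proof}

\section{Regularity}

Let $u$ be a smooth solution of \eqref{nse} on $[0,T)$, $T<\infty$. We
consider two assumptions, in which $K,M>0$ are arbitrary and
$0<\alpha\le1$. Neither restricts the size of the solution or the
dependence of $\xi$ on time.

\bigskip

\noindent\textbf{(A1) \, Coherence}

\medskip

\noindent Whenever $0\le t<T$, $|\omega(x,t)|>M$ and $|\omega(y,t)|>M$,
\[
|\xi(x,t)\times\xi(y,t)|\le K|x-y|^\alpha .
\]

\bigskip

\noindent\textbf{(A2) \, Oriented Coherence}

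\medskip

\noindent For the same $x$, $y$ and $t$,
\[
|\xi(x,t)-\xi(y,t)|\le K|x-y|^\alpha .
\]

\medskip

\begin{obs}
\emph{Assumption (A1) is the condition of \cite{CF93} when $\alpha=1$,
and that of \cite{BB02} when $\alpha=\frac12$. It allows antiparallel
intense vortex tubes to come arbitrarily close to each other.
Assumption (A2) implies (A1) and rules this out.}
\end{obs}

\begin{thm}\label{main}
Let $\frac12<s<1$, and let $u$ be a smooth solution of \eqref{nse} on
$[0,T)$, $T<\infty$. Suppose that (A1) holds with
\begin{equation}\label{range}
(1-\alpha)^2+\tfrac25(1-\alpha)<2s-1 .
\end{equation}
Then $u$ extends smoothly past $T$. Moreover,
$\sup_{t<T}\|\omega(t)\|_4$ is bounded in terms of $s$, $\alpha$, $K$,
$M$, $T$, $\|u_0\|_2$, $\|\omega_0\|_2$ and $\|\omega_0\|_4$.
\end{thm}

\begin{proof}
The left-hand sides in (A1) and (A2) are bounded, so both assumptions
persist, with a new $K$, when $\alpha$ is decreased. As \eqref{range}
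is strict, we may assume that $\alpha<1$. The scaling
$u\mapsto r^{2s-1}u(rx,r^{2s}t)$ preserves \eqref{nse}, and replaces
$M$ by $r^{2s}M$ and $K$ by $r^\alpha K$. Taking $r$ small, we may
assume that \eqref{coh} holds at every time.

\medskip

Set $\theta=\beta/(5s)$. Condition \eqref{range} allows us to choose
$\sigma$ with
\begin{equation}\label{sigma}
\tfrac12(1+\beta^2)<\sigma<s(1-\theta),
\end{equation}
and Proposition \ref{flux} gives
\begin{equation}\label{Gamma}
\Gamma\lesssim E\,(1+J/E)^\theta .
\end{equation}
The rest of the proof uses $\theta$ only through \eqref{sigma},
\eqref{Gamma} and $\theta\ge0$. Note that $\mu=\gamma+2\sigma-2$ is
positive.

\medskip

\emph{Step 1: the averages.} Let
$Y=\sum_\lambda\lambda^{-\gamma}\|m_\lambda\|_2^2$. We claim that, for
every $\varepsilon>0$,
\begin{equation}\label{Y}
Y\le\varepsilon J+C_\varepsilon E\,(1+D).
\end{equation}
Put $q=(1-\sigma)/\sigma$ and $\nu=1/s-q$. Since
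$\frac12<\sigma<s$, both numbers lie in $(0,1)$. For $N\ge1$, apply
Lemma \ref{jensen} with
\[
\kappa^{2s}=N\max\bigl(\lambda^{2s},\ \Gamma\lambda^{2\sigma}\bigr).
\]
Take $a=s$ if the maximum equals $\lambda^{2s}$. Otherwise take
$a=s\nu$, so that $2-2a=2sq$. In either case,
\[
\lambda^{-\gamma}\|m_\lambda\|_2^2\lesssim\lambda^{-\mu}
\bigl(ND+N\Gamma^qD^\nu+N^{-1}J\bigr).
\]
By \eqref{sigma}, $q(1-\theta)>(1-\sigma)/s>(1-s)/s$, which means that
$\theta q<1-\nu$. So \eqref{Gamma} and Young's inequality give, for
every $\varepsilon'>0$,
\[
\Gamma^qD^\nu\lesssim E\,(1+J/E)^{1-\nu}D^\nu
\le\varepsilon'(E+J)+C_{\varepsilon'}ED .
\]
Summing over $\lambda$, and choosing first $N$ large and then
$\varepsilon'$ small, we obtain \eqref{Y}.

\medskip

We also record two consequences of \eqref{basic} and \eqref{avg}:
\begin{equation}\label{VY}
\sum_\lambda\int V_\lambda m\,dx\lesssim E+Y,\qquad
\sum_\lambda\lambda^{-\sigma}\|V_\lambda\one_\Omega\|_2
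\lesssim(E+Y)^{1/2}.
\end{equation}

\medskip

\emph{Step 2: an $L^1$-type bound.} Multiply \eqref{vort} by $v$ and
integrate. The transport term drops out, and we get
\[
\frac{dE}{dt}+J=\int\min(\rho^2,2\rho)\,S\,dx
=\int w_0S\,dx+\int\Phi(v):\nabla u\,dx,
\]
where
\[
\Phi(v)=\Bigl(1-\frac{h_0(|v|)}{|v|}\Bigr)\,v\otimes v .
\]
Indeed, $v=\omega$ where $\rho\le2$, while $w_0=2\rho$ and $\Phi(v)=0$
where $\rho\ge2$. The map $\Phi$ is Lipschitz on the closed ball of
radius $2$, and $\Phi(0)=0$. Since $1-s<s$, it follows from
\eqref{frac} and \eqref{basic} that
\[
\Bigl|\int\Phi(v):\nabla u\,dx\Bigr|
\lesssim\|\Phi(v)\|_{H^{1-s}}D^{1/2}\lesssim(E+J)^{1/2}D^{1/2}.
\]
By \eqref{w0}, Proposition \ref{depl} applies to $w_0,G_0$ with
$g_1=\one_\Omega$ and $g_2=v$. Together with \eqref{VY}, it gives
\[
\Bigl|\int w_0S\,dx\Bigr|\lesssim E+Y+(E+J)^{1/2}(E+Y)^{1/2}.
\]
Using Young's inequality and then \eqref{Y}, we find
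\[
\frac{dE}{dt}+J\le\frac14J+C(E+Y+D)\le\frac12J+CE\,(1+D).
\]
By \eqref{energy}, $D$ is integrable on $(0,T)$. Gronwall's lemma and
\eqref{Y} now yield
\begin{equation}\label{L1}
\sup_{t<T}E+\int_0^T(J+Y)\,dt<\infty .
\end{equation}

\medskip

\emph{Step 3: an $L^4$ bound.} Let
\[
g=(\rho-2)_+^2,\qquad H=\int g^2\,dx,\qquad h(r)=4(r-2)_+^3,
\]
and let $w,G$ be given by \eqref{wG}. Multiplying \eqref{vort} by
$h(\rho)\xi$, we obtain
\[
\frac{dH}{dt}+\int h(\rho)\xi\cdot\Lambda^{2s}\omega\,dx=\int wS\,dx .
\]
The dissipation is treated by the usual positivity argument (compare
\cite{Ju05}). As functions of $\rho$, $h$ and $g$ satisfy
$h'=3(g')^2$. By the Cauchy-Schwarz inequality,
\[
\delta_z\bigl(h(\rho)\xi\bigr)\cdot\delta_z\omega
\ge\delta_z\bigl(h(\rho)\bigr)\,\delta_z\rho\ge3\,|\delta_zg|^2 .
\]
So the dissipation term is at least $3\|\Lambda^sg\|_2^2$.

\medskip

Next, $w+G\lesssim\one_\Omega+g^2$ and $G=12\,(2+\sqrt g)^2g$. Hence
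\eqref{g12} holds with $g_1=\one_\Omega+g$ and $g_2=g$. Since $\mu>0$,
Lemma \ref{trace} gives
\[
\sum_\lambda\int V_\lambda g^2\,dx\lesssim\Gamma\|g\|_{H^\sigma}^2,
\qquad
\sum_\lambda\lambda^{-\sigma}\|V_\lambda g\|_2
\lesssim\Gamma\|g\|_{H^\sigma}.
\]
Proposition \ref{depl} and \eqref{VY} therefore imply
\[
\frac{dH}{dt}+3\|\Lambda^sg\|_2^2
\le C\bigl(E+Y+\Gamma\|g\|_{H^\sigma}^2\bigr).
\]
Interpolating $H^\sigma$ between $L^2$ and $H^s$, we arrive at
\[
\frac{dH}{dt}\lesssim E+Y+\Gamma^{s/(s-\sigma)}H .
\]
By \eqref{sigma}, $\theta s/(s-\sigma)<1$. Thus \eqref{Gamma} and
\eqref{L1} show that $\Gamma^{s/(s-\sigma)}$ is integrable on $(0,T)$,
and $H$ is bounded by Gronwall's lemma. Since
$\|\omega\|_4^4\lesssim H+E$, the $L^4$ norm of $\omega$ is bounded on
$[0,T)$. The bound has the stated dependence because
$E(0)\le1+\|\omega_0\|_2^2$ and $H(0)\le\|\omega_0\|_4^4$.

\medskip

\emph{Step 4: continuation.} By the Calder\'on-Zygmund theorem,
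$\|\nabla u\|_4$ is bounded on $[0,T)$. In the $H^3$ energy estimate,
the commutators are bilinear in $\nabla u$ and carry at most two
further derivatives. The Gagliardo-Nirenberg inequalities bound them in
$L^{8/5}$ by $C\|\nabla u\|_4\|u\|_{W^{3,8/3}}$. Using
$H^{3/8}\subset L^{8/3}$, we obtain
\[
\frac12\frac{d}{dt}\|u\|_{H^3}^2+\|\Lambda^su\|_{H^3}^2
\lesssim\|\nabla u\|_4\|u\|_{W^{3,8/3}}^2
\lesssim\|\nabla u\|_4\|u\|_{H^{3+3/8}}^2 .
\]
As $\frac38<s$, interpolation and Gronwall's lemma bound $\|u\|_{H^3}$
on $[0,T)$. The solution therefore extends past $T$.
\end{proof}

\begin{obs}
\emph{With $\alpha=1$, Theorem \ref{main} shows that the criterion of
Constantin and Fefferman holds for every $\frac12<s<1$. With
$\alpha=\frac12$, it shows that the criterion of Beir\~ao da Veiga and
Berselli holds for $\frac{29}{40}<s<1$. To the best of our knowledge,
no regularity criterion involving only the vorticity direction was
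previously known for any $s<1$.}
\end{obs}

\medskip

The term $\frac25(1-\alpha)$ in \eqref{range} accounts for the quantity
$\mathcal L$ in \eqref{leak}, that is, for flux exchanged with the
region of weak vorticity. When the direction is oriented,
$\mathcal L$ is bounded and this term can be removed.

\begin{thm}\label{oriented}
Let $\frac12<s<1$, and let $u$ be a smooth solution of \eqref{nse} on
$[0,T)$, $T<\infty$. If (A2) holds with
\[
\alpha>1-\sqrt{2s-1},
\]
then the conclusions of Theorem \ref{main} hold.
\end{thm}

\begin{proof}
As before, we reduce to $\alpha<1$, $M=1$ and $K=\frac1{100}$. Then
\eqref{coh} holds, and the second part of Proposition \ref{flux} gives
\eqref{Gamma} with $\theta=0$. Since $\beta^2<2s-1$, there is a
$\sigma$ satisfying \eqref{sigma} with $\theta=0$. Steps 1--4 apply
without change.
\end{proof}

\begin{obs}
\emph{For every $\frac12<s<1$ we have $1-\sqrt{2s-1}<2-2s$. Thus
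Theorem \ref{oriented} goes below the threshold suggested by the
classical depletion estimate. For example, $\alpha=\frac12$ is
admissible as soon as $s>\frac58$. We do not claim that either range of
exponents is optimal. The argument needs $2s>1+\beta^2$, and gives no
information for $s\le\frac12$.}
\end{obs}

\end{document}
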